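\documentclass[11pt,a4paper,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{nr}[theorem]{}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\V}{\textup{V}}
\newcommand{\C}{\textup{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\tr}{\operatorname{tr}}
\numberwithin{equation}{section}

\title[Direct products of Sylow-by-abelian groups]{An elementary proof of the first Zassenhaus conjecture for certain direct products of Sylow-by-abelian groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{16S34, 16U60, 20C05, 20C11}
\keywords{integral group ring, torsion units, Zassenhaus Conjecture, direct products, permutation lattices}

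\begin{document}

\begin{abstract}
B\"achle, Kimmerle and Serrano proved the first Zassenhaus conjecture (ZC1) for those direct products of Sylow-by-abelian groups in which the product of the normal Sylow subgroups is a Hall subgroup. We give a short proof from textbook facts. It uses neither Hertweck's theorem on $p$-adic conjugacy nor Weiss' theorem on permutation lattices. Both are replaced by a lemma on two commuting matrices, which we prove directly.

The argument includes (ZC1) for nilpotent groups, and it also settles the General Bovdi Problem (Gen-BP) anew for Sylow tower groups.
\end{abstract}

\maketitle

\section{Introduction}

For a finite group $G$ we write $\V(\ZZ G)$ for the group of units of augmentation $1$ in the integral group ring $\ZZ G$. Up to sign these are all the units. H.~Zassenhaus \cite{Zas} proposed the following description of those of finite order.

\vskip1em

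\textbf{First Zassenhaus conjecture (ZC1).} If $u\in\V(\ZZ G)$ has finite order, then some unit of $\QQ G$ conjugates $u$ into $G$.

\vskip1em

A.~Weiss proved (ZC1) for $p$-groups \cite{Wei88} and then for nilpotent groups \cite{Wei91}. M.~Hertweck proved it for Sylow-by-abelian groups, that is, for groups with a normal Sylow subgroup and abelian quotient \cite{Her06}. In general it is false, as F.~Eisele and L.~Margolis showed \cite{EM}. Our subject is the theorem of A.~B\"achle, W.~Kimmerle and M.~Serrano \cite[Theorem~3.2]{BKS} that (ZC1) is true for
\[ (P_1\rtimes A_1)\times\dots\times(P_k\rtimes A_k) \]
when the $P_j$ have prime power order, the $A_j$ are abelian and $P_1\times\dots\times P_k$ is a Hall subgroup.

The proof in \cite{BKS} takes its main step from two results of Hertweck. The first says that a torsion unit which becomes $1$ modulo a normal $p$-subgroup is conjugate to a group element in $\ZZ_pG$ (see \cite{Mar}). The second derives the vanishing of partial augmentations from such a conjugacy \cite[Lemma~2.2]{Her08}. The proof of the first combines \cite[Proposition~4.2]{Her06} and \cite[Corollary~3.2]{Her08} with an analysis of primitive idempotents by means of relative projectivity and Green's indecomposability theorem. Underneath lies Weiss' criterion for permutation lattices over arbitrary finite $p$-groups \cite[Theorem~2]{Wei88}.

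\vskip1em

We remove this whole chain. A partial augmentation is, up to a positive factor, the trace of a single operator $m\mapsto umg^{-1}$. To control this trace it is enough that the $p$-part of this one operator permutes a basis, and the basis may depend on $g$. Our observation is that this weak assertion can itself be carried through an induction along a central series of the Sylow subgroup. Each step then involves only two commuting matrices, and it is settled by comparing their eigenvalues.

Section~\ref{sec:prelim} lists the standard facts that we use. Section~\ref{sec:sylow} contains the lemma on commuting matrices and its consequence for partial augmentations. In Section~\ref{sec:products} we deduce the theorem of \cite{BKS} (Theorem~\ref{thm:main}). There we also recover the positive answer for Sylow tower groups, given in \cite[Theorem~3.6]{BKS}, to the following weaker question.

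\vskip1em

\textbf{(Gen-BP).} If $u\in\V(\ZZ G)$ has finite order $n$ and $m\neq n$, do the coefficients of $u$ at the group elements of order $m$ add up to $0$?

\vskip1em

None of the statements below is new, and several of the ideas are borrowed. Lemma~\ref{lem:lattice} is a special case of Weiss' criterion. Passing to a central subgroup of order $p$, treating its trivial and non-trivial characters separately, and lifting endomorphisms of permutation modules are devices from the proofs of that criterion, see \cite{Wei88} and \cite[Section~8]{MSZ}. Related criteria for cyclic groups are proved in \cite{TW} with Mackey functors and in \cite{Est} with Weiss' theorem; the group in our lemma need not be cyclic. Proposition~\ref{prop:ppart} is a known consequence of Hertweck's results. The passage from it to the two theorems follows \cite[Section~3]{BKS}, whose conjugacy argument goes back to \cite[Lemma~5.5]{Her06}. What appears to be new is the induction for one operator at a time, together with the direct proof of the lemma which this induction needs.

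\section{Preliminaries and the double action}\label{sec:prelim}

Throughout, $G$ is a finite group and $p$ is a prime. For an element $x$ of finite order in a group, $o(x)$ is its order and $x=x_px_{p'}$ is its decomposition into $p$-part and $p'$-part. Conjugacy in $G$ is written $\sim$. For $u\in\ZZ G$, the \emph{partial augmentation} $\varepsilon_g(u)$ is the sum of the coefficients of $u$ over the conjugacy class of $g$, and $\varepsilon_{G[m]}(u)$ is the sum of its coefficients over the elements of order $m$.

We need three classical facts on units (see \cite[Proposition~1.4, Lemma~37.3]{Seh} and \cite[Theorem~2.5]{MRSW}).

\begin{nr}\label{units}
Suppose that $u\in\V(\ZZ G)$ has finite order.
\begin{enumerate}
\item\label{BH} If $\varepsilon_1(u)\neq0$, then $u=1$ (Berman--Higman). In particular $u\in G$ if $G$ is abelian.
\item\label{order} The order of $u$ divides $|G|$.
\item\label{criterion} If $\varepsilon_g(u^d)\geq0$ for all $g\in G$ and all $d\geq1$, then $u$ is conjugate in $\QQ G$ to an element of $G$.
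\end{enumerate}
\end{nr}

Let $R$ be the ring of integers in a finite extension of $\QQ_p$ and let $\Gamma$ be a finite abelian $p$-group. An \emph{$R\Gamma$-lattice} is an $R\Gamma$-module which is free of finite rank over $R$. It is a \emph{permutation lattice} if it has an $R$-basis which is permuted by $\Gamma$.

\begin{nr}\label{lattices}
With this notation the following hold.
\begin{enumerate}
\item\label{local} The ring $R\Gamma$ is local. The endomorphism ring of an indecomposable $R\Gamma$-lattice is local, and the Krull--Schmidt theorem holds for $R\Gamma$-lattices.
\item\label{summand} If $X$ is a finite $\Gamma$-set, then each direct summand of $RX$ is isomorphic to $RY$ for some $\Gamma$-stable subset $Y$ of $X$.
\end{enumerate}
\end{nr}

For \eqref{local} see \cite[\S\S5, 6 and 30]{CR}. Statement \eqref{summand} follows from it, since the lattice spanned by an orbit is a local ring $R[\Gamma/\Delta]$ and hence indecomposable.

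Finally, $\V(\ZZ G)\times G$ acts on $RG$ by the usual \emph{double action}
\[ T(u,g)\colon m\mapsto umg^{-1}. \]
For $h\in G$, the coefficient of $h$ in $uhg^{-1}$ is the coefficient of $hgh^{-1}$ in $u$. Summing over $h$ gives the familiar formula
\begin{equation}\label{eq:trace}
\tr T(u,g)=|\C_G(g)|\,\varepsilon_g(u).
\end{equation}

\section{Groups with a Normal Sylow Subgroup}\label{sec:sylow}

The following lemma is the induction step.

\begin{lemma}\label{lem:lattice}
Let $\Gamma=\langle\gamma,z\rangle$ be a finite abelian $p$-group with $o(z)=p$, and let $M$ be an $R\Gamma$-lattice which is free over $S=R\langle z\rangle$. If $\bar M=M/(z-1)M$ is a permutation lattice, then so is $M$.
\end{lemma}

\begin{proof}
By \ref{lattices} both hypotheses pass to direct summands. So we may assume that $M$ is indecomposable, and then $E=\End_{R\Gamma}(M)$ is local. We replace $\Gamma$ by its image in $\GL(M)$ and show that $M\cong R\Gamma$.

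Fix a basis of $\bar M$ permuted by $\gamma$, and let $q$ be the order of this permutation. As $q$ is a power of $p$, there is a cycle of length $q$. By Nakayama's lemma any lift of the basis is an $S$-basis of $M$. We choose a lift in which that cycle is represented by $e,\gamma e,\dots,\gamma^{q-1}e$. We regard $S$-endomorphisms of $M$ as matrices over $S$ and use bars for the substitution $z\mapsto1$. Then $\bar\gamma$ is a permutation matrix of order $q$, so
\begin{equation}\label{eq:a}
\gamma^q=1+(z-1)a
\end{equation}
for some matrix $a$ over $S$.

\smallskip
\emph{Step 1. We may choose $a$ in $E$.}
The annihilator of $z-1$ in $S$ is $R\sigma$, where $\sigma=1+z+\dots+z^{p-1}$. Since $(z-1)a$ commutes with $\gamma$, we have $\gamma a-a\gamma=\sigma b$ for a matrix $b$ over $R$. Hence $\bar\gamma\bar a-\bar a\bar\gamma=pb$. Conjugation by $\bar\gamma$ permutes the positions of a matrix, so the entries of $\bar a$ along each orbit of positions are congruent modulo $p$. Thus there is a matrix $c$ over $R$ such that $\bar a-pc$ is constant on each orbit, that is, commutes with $\bar\gamma$. This gives $b=\bar\gamma c-c\bar\gamma$. As $\sigma\gamma=\sigma\bar\gamma$, it follows that $a-\sigma c$ commutes with $\gamma$. Replacing $a$ by $a-\sigma c$ does not affect \eqref{eq:a}.

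\smallskip
\emph{Step 2. We have $\gamma^q\in\langle z\rangle$.}
Extend scalars to an algebraic closure of $\QQ_p$. Let $v$ be a common eigenvector of $z$ and $\gamma^q$, with eigenvalues $\zeta$ and $\lambda$ respectively. If $\zeta=1$, then $\lambda=1$ by \eqref{eq:a}. If $\zeta\neq1$, then $v$ is an eigenvector of $a$ with eigenvalue
\[ \alpha=\frac{\lambda-1}{\zeta-1}, \]
so $\alpha$ is integral over $R$. Now $\lambda$ is a root of unity of $p$-power order, and if this order is $p^i>1$, then $\lambda-1$ has $p$-adic valuation $1/(p^{i-1}(p-1))$. Therefore $\lambda^p=1$, say $\lambda=\zeta^j$ with $0\leq j<p$, and $\alpha\equiv j \pmod{\zeta-1}$. So $a-j$ has an eigenvalue of positive valuation and is not a unit of $E$. But $E$ is local and any two of $a,a-1,\dots,a-(p-1)$ differ by a unit, so at most one of them is a non-unit. Hence $j$ does not depend on $v$. Since $z$ and $\gamma^q$ are simultaneously diagonalizable, $\gamma^q=z^j$.

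\smallskip
\emph{Step 3. We have $M=R\Gamma e\cong R\Gamma$.}
By Step 2, the group $\Gamma$ consists of the elements $z^i\gamma^l$ with $0\leq i<p$ and $0\leq l<q$. By our choice of the $S$-basis, the vectors $\tau e$ with $\tau\in\Gamma$ are therefore distinct members of an $R$-basis of $M$. Let $f\colon M\to R$ be the coordinate at $e$ in this basis. Then
\[ m\mapsto\sum_{\tau\in\Gamma}f(\tau^{-1}m)\,\tau e \]
is an $R\Gamma$-linear projection of $M$ onto $R\Gamma e\cong R\Gamma$. As $M$ is indecomposable, $M=R\Gamma e$.
\end{proof}

\begin{proposition}\label{prop:ppart}
Let $P$ be a normal Sylow $p$-subgroup of $G$ and let $u\in\V(\ZZ G)$ have finite order. Then there is $x\in P$ with $o(x)=o(u_p)$ such that $g_p\sim x$ for every $g\in G$ with $\varepsilon_g(u)\neq0$.
\end{proposition}

\begin{proof}
Choose $R$ so that it contains the $|G|$-th roots of unity. By \ref{units}.\eqref{order}, the image of $u_p$ in $\ZZ[G/P]$ is $1$.

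Let $y\in P$. We claim that $\gamma=T(u_p,y)$ permutes some $R$-basis of $RG$. Take a central series $1=Q_0<\dots<Q_r=P$ of $P$ with factors of order $p$, and let $M_i=R[G/Q_i]$ be the free $R$-module on the cosets $gQ_i$. Since $Q_i$ is normal in $P$, this is an $(RG,RP)$-bimodule, so $\gamma$ acts on it. On $M_r$ it acts trivially. For $i<r$, let $z$ be right multiplication on $M_i$ by a generator of $Q_{i+1}/Q_i$. This generator is central in $P/Q_i$, so $z$ commutes with $\gamma$. Moreover $\langle z\rangle$ permutes $G/Q_i$ freely, and $M_i/(z-1)M_i=M_{i+1}$. By Lemma~\ref{lem:lattice}, if $\gamma$ permutes a basis of $M_{i+1}$, then it permutes a basis of $M_i$. The claim follows, as $M_0=RG$.

By \eqref{eq:trace}, the number of basis elements fixed by $T(u_p,y)$ is $|\C_G(y)|\,\varepsilon_y(u_p)$. So the integers $\varepsilon_y(u_p)$ with $y\in P$ are non-negative. Their sum over the conjugacy classes of $G$ contained in $P$ is $1$, because $u_p$ maps to $1$ in $\ZZ[G/P]$. Hence there is $x\in P$ such that, for $y\in P$, the operator $T(u_p,y)$ fixes an element of its basis exactly when $y\sim x$.

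Now let $g\in G$ with $g_p\not\sim x$. Then $T(u,g)$ is the product of the commuting operators $\gamma=T(u_p,g_p)$ and $\delta=T(u_{p'},g_{p'})$. The order of $\delta$ divides $|G|$ and is invertible in $R$, so the $R\langle\gamma\rangle$-lattice $RG$ is the direct sum of the eigenspaces of $\delta$. Since $g_p\in P$, the operator $\gamma$ permutes a basis of $RG$ without fixed points. By \ref{lattices}.\eqref{summand} the same is true on each eigenspace. There $\gamma$ has trace $0$ and $\delta$ is a scalar. Thus $\tr(\gamma\delta)=0$, and $\varepsilon_g(u)=0$ by \eqref{eq:trace}.

Finally, every power of $T(u_p,x)$ is a permutation with a fixed point, so $\varepsilon_{x^i}(u_p^i)>0$ for all $i$. With \ref{units}.\eqref{BH} this shows that $x^i=1$ if and only if $u_p^i=1$.
\end{proof}

\section{Direct Products and Sylow Tower Groups}\label{sec:products}

We can now prove the main theorem. The primes $p_j$ in it need not be distinct.

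\begin{theorem}[{\cite[Theorem~3.2]{BKS}}]\label{thm:main}
For $1\leq j\leq k$ let $G_j=P_j\rtimes A_j$, where $P_j$ is a finite $p_j$-group and $A_j$ is a finite abelian group. If $N=P_1\times\dots\times P_k$ is a Hall subgroup of $G=G_1\times\dots\times G_k$, then $G$ satisfies \textup{(ZC1)}.
\end{theorem}

\begin{proof}
Let $u\in\V(\ZZ G)$ have finite order and put $X=\{g\in G:\varepsilon_g(u)\neq0\}$. We first show that two elements of $X$ which lie in the same coset of $N$ are conjugate. It suffices to show for each $j$ that their components $g,h\in G_j$ are conjugate in $G_j$.

If $P_j=1$, then $g=h$. Otherwise $p=p_j$ does not divide $|G:N|$, so the Sylow $p$-subgroup of the nilpotent group $N$ is a normal Sylow subgroup of $G$. By Proposition~\ref{prop:ppart}, $g_p$ and $h_p$ are conjugate in $G_j$. Conjugation preserves the cosets of $P_j$, as $A_j$ is abelian, so we may assume $g_p=h_p=x$. The elements $s=g_{p'}$ and $t=h_{p'}$ centralize $x$. Hence they normalize $Q=\C_{P_j}(x)$, and $s^{-1}t=g^{-1}h\in Q$. Thus $\langle s\rangle$ and $\langle t\rangle$ are complements of the normal Sylow $p$-subgroup $Q$ in $Q\langle s\rangle$. Such complements are conjugate by the Schur--Zassenhaus theorem, so $s^c\in\langle t\rangle$ for some $c\in Q$. Since also $s^c\in sQ=tQ$, we get $s^c=t$ and $g^c=h$.

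Let bars denote reduction modulo $N$. As $\bar G$ is abelian, each coset of $N$ is a union of conjugacy classes, and we have seen that at most one of them lies in $X$. So for $g\in X$ the coefficient of $\bar u$ at $\bar g$ equals $\varepsilon_g(u)$. But $\bar u\in\bar G$ by \ref{units}.\eqref{BH}, whence $\varepsilon_g(u)=1$. Thus no torsion element of $\V(\ZZ G)$ has a negative partial augmentation, and \ref{units}.\eqref{criterion} completes the proof.
\end{proof}

\begin{remark}
The case where all $A_j$ are trivial is (ZC1) for nilpotent groups \cite{Wei91}, and the case $k=1$ is (ZC1) for Sylow-by-abelian groups \cite{Her06}. Neither was used above. The methods of Weiss and Hertweck also yield conjugacy of non-cyclic finite subgroups and conjugacy in $\ZZ_pG$. Theorem~\ref{thm:main} does not need these stronger conclusions, and we do not reprove them.
\end{remark}

The result on Sylow tower groups likewise needs only Proposition~\ref{prop:ppart}.

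\begin{theorem}[{\cite[Proposition~3.5, Theorem~3.6]{BKS}}]
If $P$ is a normal Sylow $p$-subgroup of $G$ and $G/P$ satisfies \textup{(Gen-BP)}, then so does $G$. Consequently all finite Sylow tower groups, and in particular all finite supersolvable groups, satisfy \textup{(Gen-BP)}.
\end{theorem}

\begin{proof}
Let $u\in\V(\ZZ G)$ have order $p^an$ with $p\nmid n$, and let bars denote reduction modulo $P$. By \ref{units}.\eqref{order}, $d=o(\bar u)$ divides $n$. The unit $w=u_{p'}^{\,d}$ satisfies $\bar w=1$ and $w_p=1$. Proposition~\ref{prop:ppart} gives $\varepsilon_y(w)=0$ for $1\neq y\in P$, so $\varepsilon_1(w)=1$. Hence $w=1$ by \ref{units}.\eqref{BH}, and $d=n$.

By the same proposition, $\varepsilon_g(u)\neq0$ implies $o(g)=p^ao(\bar g)$. Therefore $\varepsilon_{G[m]}(u)=0$ unless $m=p^ab$ with $p\nmid b$, and in that case $\varepsilon_{G[m]}(u)=\varepsilon_{\bar G[b]}(\bar u)$. By hypothesis this vanishes for $b\neq n$. This proves the first assertion, and induction on the length of a Sylow tower gives the second.
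\end{proof}

\end{document}
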